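\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hU}{\widehat{U}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{One-dimensional gas flows with vanishing pressure:\\ generic failure of the sticky collision law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional Euler equations with pressure $\vep\rho^\gamma$, $\gamma>1$, as $\vep\to0$, together with the equivalent hard congestion limit. The natural candidate for the limit is the sticky dynamics. We show that it is unstable at every collision of two positive masses: vanishing perturbations of the data produce entropy solutions whose limit is sticky up to the collision and then rebounds. For a residual set of data with bounded density and continuous velocity, no perturbation is needed. One and the same datum then has entropy solutions that converge to the sticky solution along one sequence $\vep\to0$, and to infinitely many rebounding limits along other sequences. We also show that two colliding blocks can recover the fraction $(\gamma-1)/(2\gamma)$ of their kinetic energy. The proofs rest on an exact lattice of crossing shocks, built backward in time.
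\end{abstract}

\section*{Introduction}

This paper is about the collision law that a gas obeys when its pressure is switched off. The model is the isentropic Euler system
\begin{equation}\label{euler}
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\qquad p=\vep\rho^\gamma,
\end{equation}
where $\gamma>1$ is fixed and $\vep\to0$. Formally the limit is pressureless gas dynamics. A change of variables turns \eqref{euler} into the soft congestion model
\begin{equation}\label{soft}
\partial_t\varrho+\partial_x(\varrho u)=0,\qquad
\partial_t(\varrho u)+\partial_x(\varrho u^2+\pi)=0,\qquad
\pi=\vep\Big(\frac{\varrho}{1-\varrho}\Big)^\gamma .
\end{equation}
In the formal limit of \eqref{soft} the pressure law is replaced by the constraints
\begin{equation}\label{hard}
0\le\varrho\le1,\qquad \pi\ge0,\qquad(1-\varrho)\pi=0
\end{equation}
of Bouchut, Brenier, Cortes and Ripoll \cite{BBCR}. Point masses of the first limit system correspond to saturated blocks of the second.

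Neither limit system determines what happens when two masses meet, even if the energy is required to decrease \cite{MP}. The law in common use is that they stick together. It leads to a well-posed dynamics for the pressureless gas \cite{BG,NS,CSW} and to the sticky blocks of \cite{BBCR,Be}. Perrin and Westdickenberg \cite{PW}, in their work on granular flows with memory, described the constrained dynamics by a projection onto a shifted cone of monotone maps. Perrin \cite{Pe} has since derived it from inelastic particles. In all these works the collision law is an assumption. A central question in the subject is whether such hard models, with their collision laws, are limits of soft ones. It is raised in \cite{PW} for a singular viscosity and in \cite{BP} for the singular pressure \eqref{soft}.

There is good reason to expect that \eqref{euler} and \eqref{soft} select the sticky law, because a strong shock in a cold gas dissipates almost all the incoming kinetic energy. For Riemann data, convergence to the sticky solution was proved by Li \cite{Li} and by Chen and Liu \cite{CL}. The Riemann problem for \eqref{soft} was analysed by Degond, Hua and Navoret \cite{DHN}. With an additional regular pressure, the congestion limit was justified for smooth solutions by Bianchini and Perrin \cite{BP}, and for $BV$ perturbations of free--congested interfaces by Ancona, Bianchini and Perrin \cite{ABP}. These results do not cover collisions of finite masses in a general flow. In the opposite direction, the classical solutions with affine velocity (see \cite{Si}) show that a cloud can bounce if all of it is aimed at a single point, but such data are exceptional.

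We prove that the sticky law is not selected, for any $\gamma>1$. Every collision of every sticky solution with bounded initial density and continuous initial velocity can be turned into a rebound by a vanishing perturbation (Theorem~\ref{thm:every}). For generic data in the sense of Baire, this happens without any perturbation (Theorem~\ref{thm:generic}). Hence no theorem can assert the convergence of entropy solutions as $\vep\to0$, to any limit, on a non-meagre set of such data.

The mechanism is the following. A shock with velocity jump of order $\Delta^\gamma$, running in very cold gas, has a jump $\Delta$ after crossing a strong shock. About $1/\Delta$ such shocks can be hidden in each incoming mass, at a total cost $\Delta^{\gamma-1}$ in velocity. During the collision they are amplified, and they compress the gas almost isentropically. A fixed part of the kinetic energy is thus stored and then released. Nearly isentropic compression by a train of shocks is a classical idea in inertial fusion \cite{NWTZ}, and amplifying wave patterns for the $p$-system were used in \cite{BCZ} to study the total variation. To pass to fixed data we adapt the relative entropy method with shifts of Leger and Vasseur \cite{LV} and Krupa \cite{Kr}.

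Section~\ref{sec:sticky} recalls the Lagrangian description of the sticky dynamics, and Section~\ref{sec:main} states the main results. Section~\ref{sec:constr} constructs exact solutions that follow a given sticky flow and rebound. Section~\ref{sec:fixed} treats fixed data. Section~\ref{sec:two} computes the limit for two colliding masses, and Section~\ref{sec:cong} transfers the results to \eqref{soft}.

\section{Lagrangian description of the sticky dynamics}\label{sec:sticky}

Fix $M>0$. Let $\D$ be the set of pairs $(\bar\rho,\bar u)$ in which $\bar\rho\le M$ is a probability density with finite second moment and $\bar u$ is continuous and vanishes at infinity. It is complete for the distance
\[
\int_\R(1+x^2)|\bar\rho-\bar\rho'|\,dx+\|\bar u-\bar u'\|_{L^\infty}.
\]
The monotone rearrangement of a probability measure is the non-decreasing map on $(0,1)$ that pushes the Lebesgue measure to it. We write $\bar X$ for that of $\bar\rho$, and $K\subset L^2(0,1)$ for the cone of non-decreasing maps. By \cite{NS}, the rearrangement of the sticky solution is
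\begin{equation}\label{proj}
S_t=\mathrm P_K(\bar X+t\,\bar u\circ\bar X)=\partial_y\Phi_t^{**},\qquad
\Phi_t(y):=\int_0^y(\bar X+t\,\bar u\circ\bar X),
\end{equation}
where $\mathrm P_K$ is the projection and $\Phi_t^{**}$ the convex envelope on $[0,1]$. The same formula describes finite systems of sticky point masses. It is continuous with respect to $(\bar X,\bar u\circ\bar X)\in L^2\times L^2$.

A \emph{cluster} at time $t$ is a maximal open interval on which $\Phi_t^{**}$ is affine. A \emph{contact point} is a point where $\Phi_t=\Phi_t^{**}$. For data in $\D$ the function $\Phi_0$ is strictly convex, and
\begin{equation}\label{interp}
\Phi_t=\tfrac tT\,\Phi_T+\big(1-\tfrac tT\big)\Phi_0\qquad\text{for all }t\ge0,\ T>0 .
\end{equation}
Hence the set of contact points shrinks with time, and clusters never split.

\begin{definition}
A \emph{collision} at time $T>0$ is a cluster $(y_0,y_2)$ that contains a contact point $y_1$.
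\end{definition}

Let us explain the name. For $t<T$, by \eqref{interp}, $\Phi_t$ lies above a strictly convex function that touches it at $y_1$. So the masses $(y_0,y_1)$ and $(y_1,y_2)$ are apart before time $T$. Let $V_-$, $V_+$ and $V$ be the means of $\bar u\circ\bar X$ over $(y_0,y_1)$, $(y_1,y_2)$ and $(y_0,y_2)$. The means of $\bar X+T\bar u\circ\bar X$ over these three intervals coincide, and $\bar X$ is strictly increasing. Therefore $V_->V>V_+$: the two masses meet with different velocities.

\begin{lemma}\label{lem:coll}
For each $T>0$, the data having a collision before time $T$ contain an open dense subset of $\D$.
\end{lemma}

\begin{proof}
Consider the data for which there are $0<s<t<T$ and $a<b$ with the following properties. At time $s$, neither $a$ nor $b$ is a contact point and $\Phi_s^{**}$ is not affine on $[a,b]$. At time $t$, there is no contact point in $[a,b]$. This set is open. Let $T_*\in[s,t)$ be the last time at which $[a,b]$ contains a contact point. That point lies in $(a,b)$, and $\Phi_{T_*}^{**}$ is affine on $[a,b]$ by continuity from later times. So there is a collision at $T_*$.

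To prove density, perturb a given datum so that $\bar\rho>0$ and $\bar u$ are constant near some point $x_0$. Let $\chi$ be a continuous bump that descends in two steep steps, separated by a short plateau. With constant density, the velocity $\chi$ creates two clusters that later merge. By scaling, adding $\beta\chi((x-x_0)/\beta^2)$ to $\bar u$, with $\beta$ small, gives the above configuration at times of order $\beta$.
\end{proof}

\section{Cold gas flows, main results}\label{sec:main}

\paragraph{Entropy solutions.} Put $U=(\rho,\rho u)$ and
\[
\theta=\frac{\gamma-1}2,\qquad c=\sqrt{p'(\rho)},\qquad h=\frac c\theta,\qquad w=u+h,\qquad z=u-h .
\]
Smooth solutions satisfy
\begin{equation}\label{diag}
\partial_tz+\lambda_1\partial_xz=0,\qquad \partial_tw+\lambda_2\partial_xw=0,\qquad \lambda_{1,2}=u\mp\theta h .
\end{equation}
The speeds are linear in $(w,z)$, so \eqref{diag} makes sense in the vacuum $w=z$ too. A locally Lipschitz solution with $w\ge z$ solves \eqref{euler} and conserves all the entropies below. We also record a scaling: dividing $\rho$ by $\vep^{1/(\gamma-1)}$ and multiplying lengths and times by the same number turns a solution for $\vep=1$ into one for $\vep$. It preserves masses, $u$ and $h$.

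Let $\nu$ be the probability measure on $(-1,1)$ proportional to $(1-\xi^2)^{\frac{3-\gamma}{2\gamma-2}}d\xi$. The weak entropies are $\eta_\psi=\rho\int\psi(u+h\xi)\,d\nu(\xi)$ with $\psi\in C^2$, and their fluxes are denoted by $q_\psi$. An \emph{entropy solution} is a weak solution, weakly continuous in time, with $\rho$ and $u$ bounded, such that $\partial_t\eta_\psi+\partial_xq_\psi\le0$ for all convex $\psi$, the initial values being included in the weak form. We use three standard facts, in which $\Sigma_R=\{|u|+h\le R\}$.
\begin{itemize}
\item[(E1)] If $\psi$ is convex, then $\eta_\psi$ is convex in $U$. The set $\Sigma_R$ is convex, and invariant for every entropy solution \cite{LPT}.
\item[(E2)] Fix $\vep$. A sequence with values in $\Sigma_R$ whose productions $\partial_t\eta_\psi+\partial_xq_\psi$ are all relatively compact in $H^{-1}_{\rm loc}$ is relatively compact in $L^1_{\rm loc}$. Entropy solutions exist for all data in $\Sigma_R$, and those with values in $\Sigma_R$ are relatively compact in $L^1_{\rm loc}$ \cite{DP,DCL,LPT,LPS}.
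\item[(E3)] Let $\eta=\frac12\rho u^2+p/(\gamma-1)$ be the energy, $q$ its flux and $F$ the flux of \eqref{euler}. Set $\eta(U|\hU)=\eta(U)-\eta(\hU)-\eta'(\hU)(U-\hU)$ and $q(U|\hU)=q(U)-q(\hU)-\eta'(\hU)(F(U)-F(\hU))$. If $U$ is an entropy solution and $\hU$ comes from a Lipschitz solution of \eqref{diag}, then
\[
\partial_t\eta(U|\hU)+\partial_xq(U|\hU)\le C|\partial_x\hat u|\,\eta(U|\hU);
\]
see \cite{Da}. On $\Sigma_R$ we have $|q(U|\hU)|\le\frac\Lambda2\eta(U|\hU)$ and $|U-\hU|^{r}\le C_\vep\,\eta(U|\hU)$, with $r=\max(2,\gamma)$.
\end{itemize}
By scaling, $\Lambda$ depends only on $R$ and $\gamma$. We take it larger than $R$ and than all wave speeds.

For a solution of mass one, $X_t$ denotes the rearrangement of $\rho(t)$. We view $X$ as a point of the separable metrizable space $\Y=C([0,\infty);L^2(0,1))$, with locally uniform convergence. If the solution takes values in $\Sigma_R$, then
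\begin{equation}\label{lip}
X_t\in K,\qquad |X_t-X_s|\le R|t-s|\quad\text{a.e. in }(0,1).
\end{equation}
By the theorems of Helly and Ascoli, curves that satisfy \eqref{lip} and have convergent initial values are relatively compact in $\Y$, whatever the values of $\vep$.

\paragraph{Shocks.} For $\rho>\rho'>0$ let
\[
\phi(\rho,\rho')=\sqrt{\big(p(\rho)-p(\rho')\big)\Big(\frac1{\rho'}-\frac1\rho\Big)},\qquad
j(\rho,\rho')=\frac{p(\rho)-p(\rho')}{\phi(\rho,\rho')} .
\]
Two states with these densities form a Lax shock exactly when $u_{\rm left}-u_{\rm right}=\phi$. It is a 1-shock if the denser state is on the right, and a 2-shock otherwise. It satisfies all the entropy inequalities, and $j$ is the mass flux through it. The function $\phi$ increases with $\rho$, decreases with $\rho'$, and tends to infinity as $\rho'\to0$. Moreover
\begin{equation}\label{shock}
\begin{gathered}
\rho'c(\rho')<j<\rho\, c(\rho),\qquad j^2\ge\rho'p(\rho),\qquad \phi\ge h(\rho)-h(\rho'),\\
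\phi^2\le p(\rho)/\rho'\le C\big(\phi^2+h(\rho)^2\big).
\end{gathered}
\end{equation}
The first line follows from convexity and the Cauchy--Schwarz inequality. For the last bound, distinguish whether $\rho'\ge\rho/2$ or not. Finally
\begin{equation}\label{g}
h(\rho')=h(\rho)\,g\big(\phi/h(\rho)\big),
\end{equation}
where $g(\sigma)=\alpha^\theta$ for $\gamma\sigma^2=\theta^2(1-\alpha^\gamma)(\alpha^{-1}-1)$ and $0<\alpha\le1$. The function $g$ decreases and $g(\sigma)=1-\sigma+o(\sigma)$ at $0$. Both $g(\sigma)$ and $\sigma g'(\sigma)$ tend to $0$ at infinity.

\paragraph{Definition of rebounds and main results.}

\begin{definition}
Let $(y_0,y_2)$ be a collision at time $T$, and let $\omega$ be the affine function with $\omega(y_0)=-1$ and $\omega(y_2)=1$. A curve $X\in\Y$ \emph{rebounds} at this collision if $X_t=S_t$ for $t\le T$ and there are $\kappa,\tau>0$ such that
\begin{equation}\label{rebound}
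\int_{y_0}^{y_2}X_t(y)\,\omega(y)\,dy\ge\kappa\,(t-T)\qquad\text{for }T\le t\le T+\tau .
\end{equation}
\end{definition}

For the sticky solution this integral is zero for all $t\ge T$. Inequality \eqref{rebound} says that the cluster flies apart at a positive speed.

\begin{theorem}\label{thm:generic}
Let $\gamma>1$. There is a residual subset of $\D$ all of whose elements $(\bar\rho,\bar u)$ have the following properties.
\begin{itemize}
\item[(i)] The sticky solution has collisions at arbitrarily small times.
\item[(ii)] For each collision there are $\vep_n\to0$ and entropy solutions of \eqref{euler} with $\vep=\vep_n$, all with the datum $(\bar\rho,\bar u)$, whose rearrangements converge in $\Y$ to a curve that rebounds at this collision.
\item[(iii)] Along another sequence $\vep_n\to0$, there are entropy solutions with the same datum whose rearrangements converge in $\Y$ to $S$.
\end{itemize}
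\end{theorem}

\begin{theorem}\label{thm:every}
Let $\gamma>1$. Take any datum in $\D$ and any collision of its sticky solution, at a time $T$. There are $\vep_n\to0$ and entropy solutions of \eqref{euler} with $\vep=\vep_n$ whose data converge in $\D$ to the given one, and whose rearrangements converge in $\Y$ to a curve that rebounds at this collision. Up to times $T_n\to T$, these solutions are locally Lipschitz in $(w,z)$ outside finitely many Lax shocks.
\end{theorem}

\begin{remark}
In both theorems the initial sound speed is $O(\sqrt\vep)$ uniformly, so no energy is hidden in the data. Theorem~\ref{thm:generic} asserts that certain entropy solutions exist. If entropy solutions are unique for the datum at hand, it says that their limit does not exist. We do not prove uniqueness, and we do not exclude that some particular selection of solutions converges. Nor do we decide the case of fixed smooth data, which form a meagre subset of $\D$.
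\end{remark}

\section{Construction of exact solutions}\label{sec:constr}

We call an entropy solution on $[0,T]$ \emph{regular} if it has compact support, is continuous in time with values in $L^1$, and has the following local structure. Each point $(t_0,x_0)$ with $t_0<T$ has a neighbourhood in $\{t\ge t_0\}$ in which the solution is made of one, two or three Lipschitz solutions of \eqref{diag}, each defined on the whole neighbourhood. Two of them are separated by a Lax shock issuing from $(t_0,x_0)$, and three by a 1-shock and a 2-shock issuing from that point. The shocks have non-zero strength and do not involve the vacuum.

\begin{proposition}\label{prop:exact}
Let $(\bar\rho,\bar u)\in\D$ and $T>0$.
\begin{itemize}
\item[(a)] There are $\vep_n\to0$, $T_n\to T$ and regular solutions on $[0,T_n]$, with finitely many shocks, whose data converge to $(\bar\rho,\bar u)$ in $\D$ and for which $\sup_{t\le T_n}\|X^n_t-S_t\|_{L^2}\to0$.
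\item[(b)] Suppose that $(y_0,y_2)$ is a collision at time $T$, and let $0<h_*<\min(V_--V,V-V_+)$. Then these solutions can be chosen so that at time $T_n$ they are constant, with $h=h_*$, on a mass interval that converges to $(y_0,y_2)$.
\end{itemize}
\end{proposition}

The solutions are built backward in time. Subsection~\ref{ss:layers} provides their dense parts, and Subsection~\ref{ss:streams} the cold gas that feeds them. The pieces are assembled in Subsection~\ref{ss:assembly}. In Subsection~\ref{ss:rebound} we show that the state reached in (b) must expand. Throughout, $R=\|\bar u\|_{L^\infty}+1$.

\subsection{Operations on layers}\label{ss:layers}

Dense parts are described in the mass coordinate $y$, where \eqref{euler} reads
\begin{equation}\label{psys}
\partial_t(1/\rho)=\partial_yu,\qquad \partial_tu+\partial_yp=0 .
\end{equation}
Characteristics have speeds $\mp\rho c$ and shocks have speeds $\mp j$. Positions are recovered from $dx=dy/\rho+u\,dt$. A \emph{layer} is a constant state on a mass interval of length at most one, at a given time. The next lemma is the heart of the paper. It produces a layer, which may be hot, from two cold ones.

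\begin{lemma}[Splitting]\label{lem:split}
Let $d>0$, and let $\Delta>0$ be small in terms of $d$, $R$ and $\gamma$. Consider at time $0$ a layer on $(0,m)$ with velocity $V$ and $h=h_0\ge\Delta$. Let $V_\pm\in[-R,R]$ satisfy $\min(V_--V,V-V_+)\ge h_0+2d$. Then there are $y_1\in(0,m)$, times $t_\pm\le t'<0$ and a piecewise constant function that equals the layer at time $0$ and solves \eqref{psys}, with finitely many Lax shocks, on each of the sets
\[
(t',0)\times(0,m),\qquad (t_-,0)\times(0,y_1),\qquad (t_+,0)\times(y_1,m).
\]
It has the following properties, with constants independent of $\vep$.
\begin{itemize}
\item[(i)] A main 1-shock joins $(t',y_1)$ to $(0,0)$, and a main 2-shock joins $(t',y_1)$ to $(0,m)$.
\item[(ii)] The part of $(t_-,0)\times(0,y_1)$ that is not between the main shocks consists of states $A_0,\dots,A_N$, from left to right, separated by 2-shocks. Only $A_N$ is present at time $t_-$. In this part
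\[
h\le\Delta,\qquad|u-V_-|\le C\Delta^{\gamma-1},\qquad\int_{t_-}^0\sup_yp\;dt\le C\Delta^{\gamma-1}.
\]
The mirror statement holds on the right, with $V_+$.
\item[(iii)] $|y_1V_-+(m-y_1)V_+-mV|\le C\Delta^{\gamma-1}$.
\item[(iv)] $|t_\pm|+\sup(1/\rho)\le C_\Delta\,\vep^{1/(\gamma-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We define the inner states. Let $r_0$ be the density of the layer, and define $r_0>r_1>\dots$ by $\phi(r_i,r_{i+1})=\Delta$. Put $h_i=h(r_i)$, and let $N$ be the first index with $h_N\le\Delta$. By \eqref{g}, $h_{i+1}=h_i\,g(\Delta/h_i)$. Given $\beta>0$, there is $C_\beta$ such that $h_i-h_{i+1}\ge(1-\beta)\Delta$ while $h_i\ge C_\beta\Delta$. Afterwards $h_{i+1}\le g(1/C_\beta)h_i$, so a bounded number of further steps reaches $\Delta$. Hence $N\Delta\le h_0+d$ for small $\Delta$.

For $0\le i,k\le N$ let $U_{i,k}$ be the state with
\[
\rho=r_{i+k},\qquad u=V+(i-k)\Delta .
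\]
Listing the left state first, we see that
\begin{equation}\label{lattice}
(U_{i+1,k},U_{i,k})\ \text{is a 1-shock},\qquad (U_{i,k},U_{i,k+1})\ \text{is a 2-shock}.
\end{equation}

\step2 We add states $A_k=U_{N+1,k}$, $0\le k\le N$, so that \eqref{lattice} remains true. Write $a_k$ for the density of $A_k$, and $d_k$ for the velocity jump between $A_k$ and $U_{N,k}$. Give $A_0$ the velocity $V_-$. Then $d_0\ge d$, and $\phi(r_N,a_0)=d_0$ defines $a_0$.

Suppose that $A_k$ is known and $d_k\ge d$. By the second line of \eqref{shock},
\begin{equation}\label{ratio}
\frac{a_k}{r_{N+k+1}}\le\frac{p(r_{N+k})}{d_k^2\,r_{N+k+1}}\le\frac{C\Delta^2}{d_k^2}<1 .
\end{equation}
In particular $h(a_k)\le C\Delta^{1+2\theta}=C\Delta^\gamma$. The next density $a_{k+1}<a_k$ must solve
\[
\phi(a_k,a_{k+1})+\phi(r_{N+k+1},a_{k+1})=d_k+\Delta .
\]
The left-hand side decreases with $a_{k+1}$, is infinite at $0$, and is less than $d_k$ at $a_k$. So there is a unique root. Call the two terms $\delta_k$ and $d_{k+1}$, and lower the velocity by $\delta_k$ to get $A_{k+1}$. Comparing the factors in the definition of $\phi$ gives $\delta_k^2/d_{k+1}^2\le(a_k/r_{N+k+1})^\gamma$. Since $d_{k+1}\le2d_k$, \eqref{ratio} yields
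\begin{equation}\label{key}
\delta_k\le C\Delta^\gamma .
\end{equation}
As $\gamma>1$, this is less than $\Delta$. Thus $d_{k+1}\ge d_k$ and the induction continues. Summing \eqref{key} over $k<N\le C/\Delta$ gives the velocity bound in (ii). The states $U_{i,N+1}$, $0\le i\le N$, are defined symmetrically.

\step3 We place the shocks. Backward from $(0,0)$, draw the $N+1$ shocks that separate $U_{N+1,0},\dots,U_{0,0}$. Backward from $(0,m)$, draw those that separate $U_{0,0},\dots,U_{0,N+1}$. By the first inequality in \eqref{shock}, adjacent shocks of one family move apart backward in time. So the only meetings are between a 1-shock and a 2-shock that enclose some $U_{i,k}$. If $(i,k)\ne(N,N)$, continue them below the meeting point with $U_{i+1,k+1}$ in between, as \eqref{lattice} allows.

The two families move in opposite directions, so every pair meets in finite time. The last pair encloses $U_{N,N}$. These are the main shocks, and their meeting point is $(t',y_1)$. At that time all other 2-shocks are in $\{y<y_1\}$ and all other 1-shocks in $\{y>y_1\}$. Continue them as straight lines. Let $t_-\le t'$ be the latest time at which none of them is in $(0,y_1)$, and define $t_+$ likewise.

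\step4 We bound the pressure. By \eqref{shock}, \eqref{key} and $h(a_k)\le C\Delta^\gamma$, the main shock next to $A_k$ and the shock $(A_k,A_{k+1})$ both have speed at least $p(a_k)/(C\Delta^\gamma)$. For $k<N$ these two segments form the whole right boundary of the region occupied by $A_k$. Each covers a mass at most $m\le1$. So $p(a_k)$ times the lifetime of $A_k$ is at most $C\Delta^\gamma$. The same holds for $A_N$ after time $t'$. Before $t'$ it coexists with $A_{N-1}$, whose pressure is larger. Summing over $k$ completes (ii).

Property (iii) is the momentum balance on $(t',0)\times(0,m)$. Property (iv) follows by scaling, since all values of $h$ are bounded below in terms of $\Delta$ and $R$.
\end{proof}

\begin{lemma}[Change of density]\label{lem:wave}
Consider at time $0$ a layer on an interval $J$, with density $\rho_0$, and let $\rho_1>0$. There are $t'\le0$ and a Lipschitz simple wave on $[t',0]\times J$ that equals this layer at time $0$ and a layer of density $\rho_1$ at time $t'$. With $H=\max_ih(\rho_i)$, the velocity varies by at most $H$, and
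\[
|t'|\le2/\min_i\rho_ic(\rho_i),\qquad\int_{t'}^0\sup_Jp\;dt\le CH .
\]
\end{lemma}

\begin{proof}
Keep $z$ constant and let $\rho c$ be the function $(y-y_c)/(t-t_c)$, truncated between its two end values. If $\rho_1>\rho_0$, take $J-y_c\subset[1,2]$ and $t>t_c$. Otherwise take $J-y_c\subset[-2,-1]$ and $t<t_c$. In both cases let $|t-t_c|$ range between $1/\max\rho c$ and $2/\min\rho c$. We have $\rho c\le2/|t-t_c|$ and $\gamma p=c\cdot\rho c$, and $c$ is proportional to $(\rho c)^{\theta/(1+\theta)}$. Integrating in time gives the last bound.
\end{proof}

\subsection{Accretion shocks and streams}\label{ss:streams}

The solutions just built need pressure on their lateral sides. We supply it by letting cold gas fall on them. Only left sides are described, the right ones being their mirror images.

Let $(\rho_+,u_+)$ be a solution of \eqref{psys} and let $v>u_+$ be a prescribed velocity. Define $\rho_-<\rho_+$ and a curve $y(t)$ by
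\begin{equation}\label{cut}
\phi(\rho_+,\rho_-)=v-u_+,\qquad \dot y=-j(\rho_+,\rho_-).
\end{equation}
This curve is a 1-shock with left state $(\rho_-,v)$. We call it an \emph{accretion shock}. Followed backward in time, it moves into the given solution, whose part on the left is discarded. Its position $x=s(t)$ satisfies $\dot s=u_+-j/\rho_+$, and
\begin{equation}\label{flux}
j\le\frac{p(\rho_+)}{v-u_+},\qquad u_+-c(\rho_+)<\dot s<u_+ .
\end{equation}

It remains to trace the incoming gas back to time $0$. Let $s$ be Lipschitz on $[t_1,t_2]$, with $t_1>0$, and let $W>Z$ be piecewise Lipschitz on this interval. Assume that for some $L$
\begin{equation}\label{super}
1/L\le\lambda_i(w,z)-\dot s\le L\qquad\text{for }i=1,2\text{ and all }w,z\in[\inf Z,\sup W].
\end{equation}
A \emph{stream} with these data is a locally Lipschitz solution of \eqref{diag} for $t\ge0$, on the left of the curve, with traces $(W,Z)$ on it. We require that its gas lie between the two backward rays issuing from $(t_2,s(t_2))$ with speed $W(t_2)$ and from $(t_1,s(t_1))$ with speed $Z(t_1)$. We also require that, for $t_1\le t_0<t_2$, it be Lipschitz up to the curve near $(t_0,s(t_0))$ in $\{t\ge t_0\}$.

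Part (i) below is a variant of the classical global existence for rarefactive data, with time reversed; compare \cite{Lax64,Ch}.

\begin{lemma}\label{lem:stream}
\begin{itemize}
\item[(i)] If $W$ and $Z$ are non-decreasing, a stream exists, and its density increases along particle paths. If moreover $dW,dZ\ge\mu\rho\,dt$ along the curve for some $\mu>0$, then $\rho(0,\cdot)\le L/(\mu t_1)$.
\item[(ii)] Let $s^\vep\to s$ and $W^\vep,Z^\vep\to v$ in $C^\infty$, where $v>\dot s$ and $a(t):=s(t)-tv(t)$ has negative derivative. Suppose that $W^\vep$ and $Z^\vep$ are constant on fixed neighbourhoods of $t_1$ and $t_2$. Then a stream exists for small $\vep$. Its density at time $0$ is at most $2\sup\big((v-\dot s)/|\dot a|\big)$ times the largest density on the curve.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Extend $s$ so that \eqref{super} persists. Extend the data by vacuum states, putting $W=Z=W(t_2)$ after $t_2$ and $W=Z=Z(t_1)$ before $t_1$. Mollify $s$, $W$ and $Z$. The inequalities $W',Z'\ge\mu\rho$ then hold up to a bounded error that is small in $L^1$. We restore them by adding one small non-decreasing function to both $W$ and $Z$, which does not change $\rho$.

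Solve \eqref{diag} backward in $\{x<s(t)\}$, starting from the constant state at time $t_2+1$. Both families of characteristics enter through the boundary, so the classical theory \cite{LY} applies as long as the gradient is bounded. The ranges of $w$ and $z$ are preserved. So is the sign of $h$, because $\partial_th+u\partial_xh=-\theta h\,\partial_xu$. Put $a=-\partial_xw$, $b=-\partial_xz$ and $D=-\partial_t-\lambda_2\partial_x$. Then
\[
Da=-\tfrac{1+\theta}2\,a(a-b)-ab,\qquad D\rho=-\rho b .
\]
The same equations, with $a$ and $b$ exchanged, hold along the other family. On the boundary $a=W'/(\lambda_2-\dot s)$ and $b=Z'/(\lambda_1-\dot s)$. Hence $a,b\ge0$, and $Da\le-a^2/2$ wherever $a\ge b$. Thus $\max(a,b)$ is bounded by its boundary values in the domain of dependence, and the solution is global. Comparison also gives $\max(a,b)\le3L/(s(t)-x)$.

Next, $\alpha=a-\mu\rho/L$ and $\beta=b-\mu\rho/L$ are non-negative on the boundary. They solve the cooperative system formed by $D\alpha=-\frac{1+\theta}2a(\alpha-\beta)-b\alpha$ and its counterpart, so they stay non-negative. Along particle paths we get $\frac d{dt}(1/\rho)=\partial_xu/\rho\le-\mu/L$, which gives both assertions on the density. Particle paths with $h=0$ are straight lines. The gradient bounds allow us to remove the mollification, and the limit is a stream.

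(ii) Extend the data by their constant end values. For the limit data, $w=z$ solves the Burgers equation, with characteristics $x=s(t')+(t-t')v(t')$, $0\le t\le t'$. The derivative $\partial x/\partial t'$ is affine in $t$, and negative at $t=0$ and $t=t'$. So this solution is smooth down to $t=0$. By continuous dependence, the solutions for small $\vep$ exist and converge to it in $C^1$. The continuity equation gives the density bound. These solutions are constant on fixed neighbourhoods of the two extreme characteristics. There we connect them to the vacuum by the backward centred waves issuing from the two ends of the curve. These waves have opening $o(1)$ and only lower the density.
\end{proof}

\subsection{Following the sticky dynamics}\label{ss:assembly}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
\textbf{Step 1.} We reduce to a finite particle system. In case (b) we may assume, by a diagonal argument, that $y_1$ is the only contact point in $(y_0,y_2)$. Indeed, let $\varphi\in C^1(\R)$ be positive on $(y_0,y_1)\cup(y_1,y_2)$ and zero elsewhere. Adding a small positive multiple of $\varphi'(\int_{-\infty}^x\bar\rho)$ to $\bar u$ removes the other contact points and does not change $\Phi_T^{**}$, $V$ or $V_\pm$.

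Approximate the datum by $(\rho^\sharp,u^\sharp)\in\D$, where $u^\sharp$ is Lipschitz with compact support and $\sup\rho^\sharp<M$. We take $\rho^\sharp$ positive on a bounded interval, and zero outside it, and we let this interval extend far beyond the support of $u^\sharp$. Cut it into cells of small length $\ell$. At the centre of the $k$th cell put a particle with the mass $m_k$ of the cell and the velocity $V_k$ given by $u^\sharp$. Let $x_k(t)$ be the sticky trajectories.

Change the $V_k$ very slightly, so that all collisions are binary and occur at distinct times. This excludes only finitely many hyperplanes, since a cluster moves with the free centre of mass of its members. No collision occurs before a time $t_{\min}\in(0,T/2)$ independent of $\ell$. The first and last particles have no collision before time $T+1$. By \eqref{proj}, these particle flows converge to $S$ as the approximation is refined.

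In case (a), let $T'$ be close to $T$ and not a collision time. In case (b), fix $y_-\in(y_0,y_1)$ and $y_+\in(y_1,y_2)$, and let $T'$ be the time at which the particles carrying these labels meet. For $t<T$ the function $\Phi_t^{**}$ is not affine near $y_1$. For $t>T$, \eqref{interp} shows that $[y_-,y_+]$ contains no contact point. Both properties are stable, so $T'\to T$. The three endpoints of the two clusters that collide at $T'$ are contact points on one affine piece. Their limit points have the same property, so they converge to $y_0,y_1,y_2$. The velocities of the two clusters therefore converge to $V_\pm$.

It remains to realize one such particle flow on $[0,T']$, up to errors that vanish with $\ell$. Below, $o(1)$ refers to the limit $\vep\to0$ followed by $\Delta\to0$, along subsequences if needed, with the particle system fixed.

\step2 We describe the dense part. Call \emph{edge} the straight trajectory of a cluster between two consecutive events in its life, including the times $0$ and $T'$. Let $t_k\ge t_{\min}$ be the time at which the first edge of particle $k$ ends, and put
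\[
e_k=\frac{(1-\ell)\ell}{2t_k},\qquad \rho_k=\frac{m_k}{(1-2\ell)\ell}<M .
\]
Assign the pressure $\rho_ke_k^2$ to this first edge, and the pressure $\Delta$ to every edge of a cluster with several particles. At these pressures $h\to0$, while $\rho\to\infty$ and $\rho c\to\infty$, as $\vep\to0$.

At time $T'$ replace each cluster by a layer with the same mass, centre and velocity, and with the pressure of its edge. In case (b), the cluster formed at $T'$ is given $h=h_*$ instead. Then go backward in time as follows.
\begin{itemize}
\item Along an edge, keep the state constant down to the time of the previous collision. On a first edge, keep it constant until no mass is left.
\item At a collision, apply Lemma~\ref{lem:wave} to reach $h=\Delta$. Then apply Lemma~\ref{lem:split}, with $V_\pm$ the velocities of the two incoming clusters. Then apply Lemma~\ref{lem:wave} to each of the two new layers, to reach the pressure of its edge. At the last collision of case (b), omit the first of these operations.
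\end{itemize}
In every operation, accretion shocks are drawn backward from both ends of the layer. In Lemma~\ref{lem:split} two more are drawn from $(t',y_1)$, one into each half. We keep what lies between the accretion shocks and call it the \emph{core}. The next operation is applied to the layer that remains. The velocities $v$ in \eqref{cut} are chosen in Step~4.

In Lemma~\ref{lem:split} an accretion shock is slower than a main shock adjacent to the same state, by \eqref{shock}. So it stays in the outer part described in (ii), and meets the states there in their order. In Lemma~\ref{lem:wave} it is transversal to the characteristics. In all cases, therefore, $h_+\le\Delta$ along an accretion shock, and $u_+$ and $h_+$ are monotone along it.

We shall see that, except on first edges, each accretion shock removes a mass $o(1)$. The operations at a collision last a time $o(1)$, and all cores have width $o(1)$. By induction over the finitely many operations, using Lemma~\ref{lem:split}(iii), each layer on an edge has the mass, position and velocity of its cluster up to $o(1)$, until it enters a first edge.

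\step3 We decide where the streams come from. Let $G_k$ be the open interval of length $\ell^2$ centred at the boundary between cells $k-1$ and $k$. Leaving first edges aside, list the right accretion shocks of the clusters whose last particle is $k-1$, in increasing order of time. Continue the list with the left accretion shocks of the clusters whose first particle is $k$, in decreasing order of time. To the members of this list assign disjoint closed subintervals of $G_k$, from left to right. We call them \emph{sources}. They do not depend on $\Delta$ or $\vep$. The first and last particles have only one edge, so no other source is needed.

Until particles $k-1$ and $k$ meet, $x_{k-1}$ is convex and $x_k$ is concave. Thus
\[
x_{k-1}(0)+tV_{k-1}\le x_{k-1}(t)\le x_k(t)\le x_k(0)+tV_k .
\]
For $a\in G_k$ and such times $t\ge t_{\min}$, it follows that
\begin{equation}\label{chord}
\frac{x_k(t)-a}t=u^\sharp(a)+O(\ell),\qquad \frac{x_k(t)-a}t\ge\dot x_k(t)+\frac{\ell}{4T'} .
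\end{equation}
The mirror estimates hold for $x_{k-1}$. Together with \eqref{flux}, the second one will give \eqref{super}, with $L$ independent of $\Delta$ and $\vep$.

\step4 We choose $v$ and construct the streams. There are three cases.

\emph{First edges.} Take $v=V_k+e_k$ on the left and $v=V_k-e_k$ on the right. By \eqref{cut} the incoming states are constant, with density $\rho_k+o(1)$ and mass flux $\rho_ke_k+o(1)$. So the two shocks meet at the positive time $t_k\ell/(1-\ell)+o(1)$. Lemma~\ref{lem:stream}(i) gives two streams. From their masses, their supports and the density bound, their initial density converges in $L^1$ to $\rho_k$ times the indicator function of
\[
\{\ell^2/2<|x-x_k(0)|<(1-\ell)\ell/2\}.
\]

\emph{Other edges.} Take $v(t)=(x_k(t)-a(t))/t$, where $a$ is smooth, takes values in the source, and has $\dot a<0$. We can arrange that $v$ is constant near both ends of the edge, since a constant $v$ gives $\dot a=\dot x_k-v<0$ by \eqref{chord}. As $\vep\to0$, \eqref{cut} shows that $\rho_-\to\Delta/(v-u_+)^2$, $h_-\to0$ and $\dot s\to u_+$ in $C^\infty$. Since $u_+=\dot x_k+o(1)$, Lemma~\ref{lem:stream}(ii) applies. The stream has mass and initial density $O(\Delta)$.

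\emph{Operations at a collision.} Let $t_c$ be the time of the collision and $a$ the centre of the source, and put $v_0=(x_k(t_c)-a)/t_c$. If the accretion shock ends at time $t_2$, take
\[
v(t)=v_0-|u_+(t)-u_+(t_2)|-|h_+(t)-h_+(t_2)|-C_1\big(y(t)-y(t_2)\big),
\]
where $C_1=2L^2/(Mt_{\min}/2)$. Then \eqref{cut} is an ordinary differential equation whose right-hand side is Lipschitz between the shocks that it crosses. By \eqref{flux} and the pressure bounds of Lemmas~\ref{lem:split} and~\ref{lem:wave}, a continuity argument shows that it removes a mass $o(1)$ and that $v=v_0+o(1)$. By monotonicity,
\[
dv=|du_+|+|dh_+|+C_1j\,dt .
\]
Now $h_-=h_+\,g((v-u_+)/h_+)$ and $h_+\le\Delta$. By the behaviour of $g$ at infinity, this function of $(h_+,v-u_+)$ has Lipschitz constant $o(1)$. Hence $|dh_-|\le dv/2$. Since $j=\rho_-(v-\dot s)\ge\rho_-/L$, the data $W=v+h_-$ and $Z=v-h_-$ satisfy
\[
dW,\ dZ\ge\frac{C_1}{2L}\,\rho_-\,dt .
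\]
Lemma~\ref{lem:stream}(i) gives a stream with mass $o(1)$ and initial density at most $M$.

\step5 We check that the pieces fit together. Order them by the mass coordinate. A stream lies on the outer side of its own accretion shock. Consider two consecutive streams. If their accretion shocks have a common endpoint, then the left one is faster there by a fixed amount, by the order of the sources. So a wedge of vacuum opens between them backward in time. Otherwise they end at different clusters at time $T'$. Their facing rays are then correctly ordered at times $0$ and $T'$, hence in between. Thus the pieces do not overlap. Completed by vacuum, they form an entropy solution of mass one with finitely many Lax shocks.

This solution is regular. At most one shock of each family issues from any point, and the centred waves in the streams open only backward in time. The formulas for the cores extend across the accretion shocks. A stream extends locally across its shock by solving \eqref{diag} from time $t_0$, with data continued by a constant. This does not alter the stream, since both families of characteristics run into the shock.

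The initial density is at most $M$ and has bounded support. It is close to $\rho^\sharp$ in $L^1$ when $\ell$ is small. On its support the velocity is Lipschitz and equals $u^\sharp+O(\ell)+o(1)$, by \eqref{chord} and $e_k=O(\ell)$. Linear interpolation across the vacuum gives a datum in $\D$ close to $(\rho^\sharp,u^\sharp)$. Finally, the gas that feeds the first edge of particle $k$ stays within $\ell+o(1)$ of $x_k(t)$, and the remaining gas has mass $o(1)$. So $X_t$ is uniformly close in $L^2$ to the particle flow. A diagonal choice of the parameters ends the proof.
\end{proof}

\subsection{The rebound}\label{ss:rebound}

\begin{lemma}\label{lem:rebound}
In case (b) of Proposition~\ref{prop:exact} there are $\kappa,\tau>0$ with the following property. Continue the solutions after $T_n$ by arbitrary entropy solutions. Then every limit point of $X^n$ in $\Y$ satisfies \eqref{rebound}.
\end{lemma}

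\begin{proof}
For large $n$ the solutions take values in $\Sigma_R$, by (E1). Let $J_n$ be the mass interval of the final layer and $m_n$ its length. The layer has width $l_n\to0$, and its position tends to the position $x_*$ of the cluster. Let $\omega_n$ rise affinely from $-1$ to $1$ on $J_n$ and be constant on either side. Given $\delta>0$, let $\zeta\in[0,1]$ be a cut-off function equal to $1$ for $|x-x_*|\le\delta$ and to $0$ for $|x-x_*|\ge2\delta$, with $|\zeta'|\le2/\delta$. The function $Y=\int_{-\infty}^x\rho$ is Lipschitz and satisfies $\partial_tY+u\partial_xY=0$. The momentum equation therefore gives
\begin{equation}\label{virial}
\frac d{dt}\int\rho u\,\omega_n(Y)\zeta\,dx=\int p\rho\,\omega_n'(Y)\zeta\,dx+\int(\rho u^2+p)\,\omega_n(Y)\zeta'\,dx .
\end{equation}

The first integrand on the right is non-negative. By (E3) the solution is constant in the triangle whose base is the layer and whose sides have speeds $\pm\Lambda$. This triangle has height $l_n/(2\Lambda)\to0$ and area $l_n^2/(4\Lambda)$, and $\rho l_n=m_n$ in it. Its contribution to the time integral of \eqref{virial} is
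\[
\frac{m_n\,p}{2\Lambda\rho}\longrightarrow\frac{(y_2-y_0)\theta^2h_*^2}{2\gamma\Lambda}=:2\kappa .
\]

Let $\tau=\delta/(2R)$ and $T_n\le t\le T_n+\tau$. The gas with labels in $J_n$ stays where $\zeta=1$. The other gas in the support of $\zeta$ has mass at most $\mu+o(1)$, where
\[
\mu=\big|\{y\notin(y_0,y_2):|S_T(y)-x_*|\le3\delta\}\big| .
\]
Also $p\le CR^2\rho$, and $\omega_n$ has mean zero on $J_n$. Integrating \eqref{virial} from $T_n$, we get for a.e.\ $t\ge T_n+l_n/(2\Lambda)$ in this range
\[
\frac d{dt}\int_{J_n}X^n_t\,\omega_n\,dy=\int_{J_n}u\,\omega_n\,dy\ge2\kappa-CR\mu-o(1).
\]
Since a cluster is a maximal interval, $\mu\to0$ as $\delta\to0$. Choose $\delta$ with $CR\mu\le\kappa$, integrate, and let $n\to\infty$.
\end{proof}

Theorem~\ref{thm:every} follows from Proposition~\ref{prop:exact}, Lemma~\ref{lem:rebound} and the compactness given by \eqref{lip}.

\section{Passage to fixed initial data}\label{sec:fixed}

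\subsection{Stability of regular solutions}

We need to know that, at fixed $\vep$, our solutions survive rough perturbations of the data. The stability theory for large shocks \cite{LV,Kr} assumes that the perturbed solution has strong traces. Such traces have been obtained for $\gamma=3$ \cite{Go} and for strictly hyperbolic systems \cite{Ta}, but we cannot exclude the vacuum. We therefore build the shifts of \cite{LV,Kr} into a Godunov scheme.

\begin{proposition}\label{prop:stab}
Fix $\vep$ and $R$, and let $\hU$ be a regular solution on $[0,T]$. Let $U^n_0$ take values in $\Sigma_R$ and converge to $\hU(0)$ in $L^1$. Then there are entropy solutions $U^n$ with data $U_0^n$ such that $U^n(t)\to\hU(t)$ in $L^1$ for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We localize in time. Suppose that $U^n\to\hU$ in $L^1_{\rm loc}([0,t_0]\times\R)$. Then $U^n(t)$ converges weakly for every $t\le t_0$, and no mass escapes to infinity. The energy of $U^n(t)$ is at most its value at a.e.\ earlier time, and the energy of $\hU$ is continuous. Hence $\limsup\int\eta(U^n(t))\le\int\eta(\hU(t))$. It follows that $\int\eta(U^n(t)|\hU(t))\to0$, so the convergence is strong at every time.

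By a diagonal argument, the set of times up to which the conclusion holds is closed. Entropy solutions can be concatenated. So it suffices to obtain space-time convergence on a short interval after a given time, which we call $0$. Near a point from which no shock issues, (E3) gives this for any choice of $U^n$. Only finitely many points $x_0$ remain. We enlarge $R$ so that the local solutions in the definition of regularity take values in $\Sigma_R$.

\step2 We define the scheme. Let $\Delta x=2\Lambda\Delta t$. At each multiple of $\Delta t$, choose a partition of $\R$ into cells with lengths in $[\Delta x,2\Delta x]$. Replace $U$ by its cell averages $\langle U\rangle$, and solve the Riemann problems exactly for one step. The values stay in $\Sigma_R$. For any choice of partitions, a subsequence converges to an entropy solution as $\Delta t\to0$. We recall the argument of \cite{DCL}.

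The energy lost in averaging is $\sum\int\eta(U|\langle U\rangle)\,dx$, summed over the time levels, and it is bounded. By H\"older's inequality, on bounded sets,
\begin{equation}\label{avg}
\sum\int|U-\langle U\rangle|\,dx\le C\,\Delta t^{-1+1/r}.
\end{equation}
For convex $\psi$, the production of $\eta_\psi$ is a non-positive measure plus the terms $\eta_\psi'(\langle U\rangle)(\langle U\rangle-U)$ carried by the time levels. These terms have mean zero on each cell. By \eqref{avg} they tend to zero in the dual of $C_c^\alpha$ for $\alpha>1-1/r$. The production is bounded in $W^{-1,\infty}$, so the measure is locally bounded. Thus the production is relatively compact in $W^{-1,s}_{\rm loc}$ for $s$ close to $1$, and in $H^{-1}_{\rm loc}$ by interpolation. On $[-R,R]$ any $\psi$ is a difference of convex functions. Now (E2) applies, and the limit is an entropy solution.

\step3 We choose the partitions near $x_0$. We treat the case of two shocks $\hat s_1\le\hat s_2$ separating $\hU_l$, $\hU_m$ and $\hU_r$. For a single shock, omit everything that refers to the other one. We work in a small neighbourhood of $(0,x_0)$.

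For a state $A$ and $\sigma<\lambda_1(A)$, let $B_A(\sigma)$ be the right state of the 1-shock with left state $A$ and speed $\sigma$. Let
\[
D_A(\sigma)=\sigma\big(\eta(B_A)-\eta(A)\big)-\big(q(B_A)-q(A)\big)
\]
be its dissipation. Differentiating the jump conditions gives Lax's identity $D_A'=-\eta(A|B_A)$; see \cite{Lax71}. As the density of $B_A$ increases, $\sigma$ decreases and $\eta(A|B_A)$ increases, both with non-zero derivative. So $D_A''>0$, and $D_A(\lambda_1(A))=0$. For $B=B_A(\hat\sigma)$, the jump conditions give
\begin{align}
q(A|B)-\sigma\eta(A|B)&=D_A(\hat\sigma)+D_A'(\hat\sigma)(\sigma-\hat\sigma),\label{lax1}\\
q(B_A(\sigma)|B)-\sigma\eta(B_A(\sigma)|B)&=D_A(\hat\sigma)+D_A'(\hat\sigma)(\sigma-\hat\sigma)-D_A(\sigma).\label{lax2}
\end{align}
Take $A=\hU_l(0,x_0)$ and $\hat\sigma=\hat s_1'(0)$. By strict convexity we can fix $\sigma_0\in(\hat\sigma,\lambda_1(A))$ at which \eqref{lax1} is negative. This persists for nearby $A$ and $\hat\sigma$.

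Fix a small $\delta>0$. We follow two marked points $s_1<s_2$, starting from $x_0\mp\Delta x/2$, and require them to be nodes of every partition. During one step each moves at a constant speed. Let $U_-$ be the cell average on the left of $s_1$.
\begin{itemize}
\item If $s_2-s_1<2\Delta x$, or if $|U_--\hU_l(t,s_1)|>\delta$, the step is called \emph{bad} and $s_1'=-\Lambda$.
\item Otherwise, if the Riemann solution at $s_1$ contains a 1-shock of speed at most $\sigma_0$, then $s_1$ follows this shock.
\item Otherwise $s_1'=\sigma_0$.
\end{itemize}
The rule for $s_2$ is the mirror image. These rules keep $s_2-s_1\ge\Delta x$, so admissible partitions exist. In every case the left trace along $s_1$ is $U_-$. In the third case the right trace is $U_-$ too.

\step4 We estimate the outer regions. Let $\zeta=\zeta_0(|x-x_0|+\Lambda t)$, where $\zeta_0$ is a non-increasing cut-off function equal to $1$ near $0$. For a short time, independent of $\delta$ and $n$, we have $\zeta=1$ on $\{|x-x_0|\le2\Lambda t+\Delta x\}$. Put
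\[
E_l=\int_{x<s_1}\zeta\,\eta(U|\hU_l),\qquad E_m=\int_{s_1}^{s_2}\zeta\,\eta(U|\hU_m),\qquad E_r=\int_{x>s_2}\zeta\,\eta(U|\hU_r).
\]
By convexity and \eqref{avg}, all the averagings together increase these quantities by $O(\Delta t^{1/r})$ at most. Write $o(1)$ for terms that vanish as $\Delta t\to0$ and then $n\to\infty$, with $\delta$ fixed.

Within a step, (E3) gives
\[
E_l'\le CE_l-f,\qquad f=q(U_-|\hU_l)-s_1'\,\eta(U_-|\hU_l).
\]
In a bad step, $f\ge\frac\Lambda2\eta(U_-|\hU_l)$. In the other steps $f\ge0$, because $s_1'\le\sigma_0<\lambda_1(\hU_l)$ and $q(U_-|\hU_l)\ge(\lambda_1(\hU_l)-C\delta)\,\eta(U_-|\hU_l)$. Hence $E_l+\int f\,dt=o(1)$. In particular, the steps with $|U_--\hU_l|>\delta$ have total duration $o(1)$. The same holds on the right.

The jumps $\hU_m-\hU_l$ and $\hU_r-\hU_m$ at $(0,x_0)$ are parallel to $(1,\hat s_1')$ and $(1,\hat s_2')$, so they are independent. Choose a linear form $\mathcal L$ with $\mathcal L\hU_l=\mathcal L\hU_r\ne\mathcal L\hU_m$ at that point. The derivatives of $\zeta$ are supported where $E_l$ and $E_r$ control $U-\hU$. The conservation laws thus give $\int\zeta\,\mathcal L(U-\hU)\,dx=o(1)$. On the other hand, if $s_2-s_1<2\Delta x$ at time $t$, then $U$ is close to $\hU_l$ on the left of $s_1$ and to $\hU_r$ on its right. The same integral then has absolute value at least $t/C-Ct^2-o(1)$. On a short time interval this forces $t=o(1)$. So all bad steps together last a time $o(1)$.

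\step5 We estimate the middle region. If $U_+$ is the right trace along $s_1$, the flux into this region is
\[
f_m=q(U_+|\hU_m)-s_1'\,\eta(U_+|\hU_m).
\]
It is bounded in bad steps. In any other step put $A=\hU_l(t,s_1)$ and $B=B_A(\hat s_1')$. The jump conditions for $\hU$ give $|B-\hU_m(t,s_1)|\le C|s_1-\hat s_1|$.

If $s_1$ follows a shock, then $U_+=B_A(s_1')+O(\delta)$, and \eqref{lax2} is at most $-|s_1'-\hat s_1'|^2/C$. The relative flux is smooth away from the vacuum and vanishes to second order on the diagonal. So replacing $B$ by $\hU_m$ in \eqref{lax2} costs at most $C|s_1-\hat s_1|\big(|s_1'-\hat s_1'|+|s_1-\hat s_1|\big)$. In the remaining case $U_+=A+O(\delta)$ and $s_1'=\sigma_0$, so $f_m$ is below a negative constant by \eqref{lax1}. In both cases
\[
f_m\le-\tfrac1C|s_1'-\hat s_1'|^2+C|s_1-\hat s_1|^2+C\delta ,
\]
with $C$ independent of $\delta$. The same holds at $s_2$. Gronwall's lemma gives
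\[
E_m+|s_1-\hat s_1|^2+|s_2-\hat s_2|^2\le C\delta+o(1).
\]

We use these partitions near all the points $x_0$ at once and let $\Delta t\to0$. This gives entropy solutions $U^{n,\delta}$ with data $U^n_0$. If $\delta=\delta_n$ tends to zero slowly enough, they converge to $\hU$ on a fixed short time interval.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal B$ be a countable base of open sets of $\Y$ that is stable under finite unions. For $O\in\mathcal B$ and $k\ge1$, consider the data that have, for some $\vep<1/k$, an entropy solution with $X\in O$. Let $G(O,k)\subset\D$ be the interior of this set. The boundary of an open set is nowhere dense. By Lemma~\ref{lem:coll}, the data that satisfy (i) and lie on none of the boundaries $\partial G(O,k)$ form a residual set.

Fix such a datum $D$ and one of its collisions. Let $U^n$ be the solutions of Proposition~\ref{prop:exact}(b), with data $D_n\to D$. Let $\mathcal Z\subset\Y$ be the compact set of curves that coincide with $S$ up to time $T$ and satisfy \eqref{lip} and \eqref{rebound}, with the constants of Lemma~\ref{lem:rebound}. Given $k$, choose $O\in\mathcal B$ that contains $\mathcal Z$ and lies within distance $1/k$ of it. For large $n$ we have $\vep_n<1/k$. By Lemma~\ref{lem:rebound} and compactness, every continuation of $U^n$ then has its rearrangement in $O$.

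We claim that $D_n\in G(O,k)$. Otherwise there is a sequence of data converging to $D_n$, none of which has a solution with $\vep=\vep_n$ and $X\in O$. By Proposition~\ref{prop:stab}, these data have solutions that converge to $U^n$ at all times up to $T_n$. By (E2) and \eqref{lip}, a subsequence converges to a continuation of $U^n$, and the rearrangements converge in $\Y$. As $O$ is open, this is a contradiction.

So $D$ belongs to the closure of $G(O,k)$. It is not on the boundary, hence $D\in G(O,k)$. Thus $D$ itself has an entropy solution with $\vep<1/k$ whose rearrangement lies within $1/k$ of $\mathcal Z$. Letting $k\to\infty$ and extracting a subsequence proves (ii).

For (iii), repeat the argument with Proposition~\ref{prop:exact}(a), omitting \eqref{rebound} from the definition of $\mathcal Z$. Then let $T\to\infty$ by a diagonal argument.
\end{proof}

\section{Two colliding masses}\label{sec:two}

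In the simplest collision the limit can be computed. Consider two masses $\frac12$ at the points $\mp1$, with velocities $\pm1$. Under the sticky law they come to rest at the origin at time $1$.

\begin{theorem}\label{thm:two}
Let $\gamma>1$ and $0<h_*\le1$. There are $\vep_n\to0$ and entropy solutions of \eqref{euler} with the following properties. The data consist of two clouds, whose masses tend to $\frac12$ and whose supports shrink to $\mp1$. On these clouds $|u\mp1|+h\to0$ uniformly. The limit is the free motion of the two masses for $t\le1$. For $t>1$ it is
\[
X_t=(t-1)\,h_*\,\Xi,
\]
where $\Xi$ is the monotone rearrangement of $\nu$. The ratio of the final to the initial kinetic energy is $h_*^2\,(\gamma-1)/(2\gamma)$.
\end{theorem}

\begin{proof}
By a diagonal argument we may assume $h_*<1$. Apply Lemma~\ref{lem:split} to a layer at rest at the origin at time $1$, with $m=1$, $h_0=h_*$ and $V_\mp=\pm1$. Keep only the part between the main shocks. Along the left one, the outer trace runs through $A_N,\dots,A_0$ as time increases. Since $\phi\ge h(\rho)-h(\rho')$, both Riemann invariants of this trace are non-decreasing. The speed of the shock is bounded and less than $N\Delta\le1-d$, so \eqref{super} holds. Lemma~\ref{lem:stream}(i) gives a stream with $w,z=1+O(\Delta^{\gamma-1})$. We take its mirror image on the right. Letting $\vep\to0$ and then $\Delta\to0$ proves the assertions for $t\le1$.

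At time $1$ the solution is the layer, surrounded by vacuum. Give the vacuum the velocity $-h_*$ on the left and $h_*$ on the right, so that $w$ and $z$ are non-decreasing. The gradient estimates in the proof of Lemma~\ref{lem:stream}(i), with time reversed, give a global continuation that is locally Lipschitz for $t>1$ and has $\partial_xu\ge0$. By scaling, its limit as $\vep\to0$ is determined by its long-time behaviour for $\vep=1$.

The density decreases along particle paths. Identity \eqref{virial} with $\zeta=1$ gives $\iint p\,dy\,dt<\infty$. Hence $h(t,y)\to0$ for a.e.\ $y$. All entropies are conserved, so
\[
\int_0^1\psi(u(t,y))\,dy\longrightarrow\int\psi(h_*\xi)\,d\nu(\xi)\qquad\text{for every }\psi\in C^2 .
\]
Since $u(t,\cdot)$ is non-decreasing, it converges to $h_*\Xi$ in $L^2$. This gives the formula for $X_t$. Finally, $\int\xi^2d\nu=(\gamma-1)/(2\gamma)$.
\end{proof}

For example, let $\gamma=3$ and $h_*=1$. The two masses turn into a cloud whose velocities are uniformly distributed in $(-1,1)$, and one third of the energy is recovered. We do not know whether the fraction $(\gamma-1)/(2\gamma)$ is the largest possible.

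\section{Extension to the maximal density constraint}\label{sec:cong}

Given an entropy solution of \eqref{euler} with mass one, put
\[
\tilde x=x+\int_{-\infty}^x\rho-\frac12,\qquad \varrho(t,\tilde x)=\frac{\rho(t,x)}{1+\rho(t,x)},
\]
and keep the same velocity. This change of variables is bi-Lipschitz, and $dx=(1-\varrho)\,d\tilde x+\varrho u\,dt$. It transforms a balance law with density $\eta$ and flux $q$ into one with density $(1-\varrho)\eta$ and flux $q-\varrho u\eta$, and it preserves the sign of the production; see \cite{Wa}. For mass and momentum one obtains exactly \eqref{soft}. So entropy solutions of \eqref{euler} correspond one-to-one to entropy solutions of \eqref{soft} with $\sup\varrho<1$.

On the data this is a homeomorphism from $\D$ onto the same space with the bound $M/(1+M)$ in place of $M$. On rearrangements it is the translation by $\widetilde X(y)=y-\frac12$. The sticky solution \eqref{proj} becomes the projection of the free motion onto the shifted cone $K+\widetilde X$. This is the sticky block solution of the constrained system \eqref{hard}, in the form given in \cite{PW} for zero external force. We obtain the following statement.

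\begin{theorem}
Let $\gamma>1$ and $0<M<1$. Theorems~\ref{thm:generic} and~\ref{thm:every} hold for the soft congestion model \eqref{soft}, with $S$ the sticky block solution and with $X_t-\widetilde X$ in place of $X_t$ in \eqref{rebound}. In the limit $\vep\to0$, two saturated blocks of length $\frac12$ with velocities $\pm1$ can disintegrate on impact, and recover any fraction of their kinetic energy in $\big(0,(\gamma-1)/(2\gamma)\big]$.
\end{theorem}

\end{document}
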